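# Quillen's Theorem B for lax functors, from Theorem B for categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvo, Cegarra and Heredia extended Quillen's Theorem B to arbitrary lax functors between bicategories, using a Grothendieck construction for lax diagrams of bicategories indexed by a bicategory. We give a short proof of their full theorem from Quillen's Theorems A and B for ordinary categories. Replacing the source of a lax functor by its category of simplices turns its homotopy fibre bicategories into categories without changing their homotopy types. Quillen's original diagram then finishes the proof.

## 1. The theorem

All bicategories are small, and a category is regarded as a bicategory with only identity 2-cells. Horizontal composition is written by juxtaposition and vertical composition by a dot. A 1-cell also stands for its identity 2-cell. We omit associators and unitors from formulas, as the coherence theorem [MP] permits.

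A lax functor $F$ has constraints $\mu\colon Fu'\,Fu\Rightarrow F(u'u)$ and $\eta\colon 1\Rightarrow F1$. Neither is assumed invertible. The constraints of a composite $FK$ are $F\mu^K\cdot\mu^F$ and $F\eta^K\cdot\eta^F$. We shall compute only with lax functors $L$ whose source is a category. For these the axioms are
$$\mu\cdot(\mu\,Lu)=\mu\cdot(Lu''\,\mu),\qquad \mu\cdot(\eta\,Lu)=1_{Lu}=\mu\cdot(Lu\,\eta).\tag{1}$$

As in [CCH], the *nerve* $N\mathcal A$ is the simplicial set whose $n$-simplices are all lax functors $x\colon[n]\to\mathcal A$. We write $x_i$ and $x_{i,j}\colon x_i\to x_j$ for the objects and 1-cells of $x$. The classifying space is $\mathrm B\mathcal A=|N\mathcal A|$, and each object of $\mathcal A$ gives a vertex, namely the constant lax functor. A lax functor is a *weak equivalence* if it induces a homotopy equivalence of classifying spaces. The terms *contractible*, *null-homotopic* and *homotopy cartesian* also refer to classifying spaces.

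Let $F\colon\mathcal A\to\mathcal B$ be a lax functor and $b$ an object of $\mathcal B$. The *homotopy fibre bicategory* $F/b$, written $F{\downarrow}_b$ in [CCH], has the following cells.

- Objects are pairs $(a,f)$ with $f\colon Fa\to b$.
- 1-cells $(a,f)\to(a',f')$ are pairs $(u,\beta)$ with $u\colon a\to a'$ and $\beta\colon f\Rightarrow f'\,Fu$.
- 2-cells $(u,\beta)\Rightarrow(\tilde u,\tilde\beta)$ are 2-cells $\alpha\colon u\Rightarrow\tilde u$ with $(f'\,F\alpha)\cdot\beta=\tilde\beta$.

Composition and identities are
$$(u',\beta')(u,\beta)=\bigl(u'u,\ (f''\mu)\cdot(\beta'\,Fu)\cdot\beta\bigr),\qquad 1_{(a,f)}=(1_a,f\eta).\tag{2}$$
The remaining structure is inherited from $\mathcal A$. **If $\mathcal A$ is a category, then so is $F/b$.** If $\mathcal B$ is also a category, $F/b$ is the usual comma category. We write $\mathcal B/b$ for $1_{\mathcal B}/b$.

There are three evident kinds of map:

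- the strict projection $P\colon F/b\to\mathcal A$;
- for a 1-cell $g\colon b\to b'$, the strict functor $g_*\colon F/b\to F/b'$ sending $(a,f)$, $(u,\beta)$, $\alpha$ to $(a,gf)$, $(u,g\beta)$, $\alpha$;
- for a lax functor $K\colon\mathcal A'\to\mathcal A$, the lax functor $\bar K\colon FK/b\to F/b$ sending $(a,f)$, $(u,\beta)$, $\alpha$ to $(Ka,f)$, $(Ku,\beta)$, $K\alpha$, with the constraints of $K$.

Directly from the definitions,
$$Pg_*=P,\qquad P\bar K=KP,\qquad \bar Kg_*=g_*\bar K,\qquad \overline{KK'}=\bar K\,\overline{K'}.\tag{3}$$

**Theorem** (Calvo–Cegarra–Heredia [CCH, Theorem 5.4]). *For a lax functor $F\colon\mathcal A\to\mathcal B$ between bicategories, the following are equivalent.*

*(i) For every 1-cell $g\colon b\to b'$ of $\mathcal B$, the map $g_*\colon F/b\to F/b'$ is a weak equivalence.*

*(ii) For every object $b$ of $\mathcal B$, the following square $Q_b$ is homotopy cartesian:*
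$$\begin{array}{ccc}
F/b&\xrightarrow{\ P\ }&\mathcal A\\
{\scriptstyle\bar F}\big\downarrow&&\big\downarrow{\scriptstyle F}\\
\mathcal B/b&\xrightarrow{\ P\ }&\mathcal B.
\end{array}$$

*In that case $\mathrm B(F/b)\to\mathrm B\mathcal A\to\mathrm B\mathcal B$ is a homotopy fibre sequence over $b$. For every $a$ with $Fa=b$ there is thus a long exact sequence*
$$\cdots\to\pi_{n+1}(\mathrm B\mathcal B,b)\to\pi_n(\mathrm B(F/b),(a,1_b))\to\pi_n(\mathrm B\mathcal A,a)\to\pi_n(\mathrm B\mathcal B,b)\to\cdots.$$

## 2. Previous work and what is new

Quillen [Q] proved Theorems A and B for categories. For strict 2-functors, Theorem A is due to Bullejos and Cegarra [BC] and Theorem B to Cegarra [Ce]. Del Hoyo [dH] and Chiche [Ch] proved versions of Theorem A for lax functors into strict 2-categories. Ara [A] proved Theorem B for strict functors of strict $\infty$-categories, and Gepner and Heine [GH] for functors of $(\infty,\infty)$-categories. None of these versions of Theorem B is stated for lax functors.

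I know of two treatments of the theorem in the generality above.

The original proof [CCH] introduces lax bidiagrams of bicategories, which have ten kinds of data and eight coherence axioms. It builds their Grothendieck construction and proves a fibre sequence theorem for it. It then makes $b\mapsto F/b$ into a bidiagram and compares the total bicategory with $\mathcal A$.

Cegarra, Heredia and Remedios [CHR] recover the theorem from a more general one on homotopy pullbacks. Their framework includes two-sided comma bicategories, a simplexwise criterion for homotopy pullbacks, and natural comparisons between lax and oplax nerves.

**What is new here is the proof.** It consists of three short lemmas and one diagram, and it is simpler in the following respects.

- It quotes no result on the homotopy theory of 2-categories or bicategories. Its homotopical inputs are the classical facts in Section 3.
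- It uses no tricategories, diagrams of bicategories, lax transformations or modifications, and only one nerve.
- The auxiliary objects it builds are ordinary categories. No coherence condition beyond associativity and unit laws has to be checked.

The key step is Lemma 1. The separate theorem on bidiagrams [CCH, Theorem 4.3] is neither used nor reproved.

Several ingredients have precedents. Del Hoyo [dH] combined a last-vertex lax functor, on a variant of the category of simplices, with the classical Theorem B to compute loop spaces of strict 2-categories. The category $T$ of Section 5 and the diagram of Section 6 are modelled on Quillen's category $S(f)$ and his proof of Theorem B [Q, §1]. Lemma 2 is known [CCH, Lemma 5.2]. We prove it directly, using a special case of the homotopy in [CCG, Proposition 7.1].

## 3. Classical inputs

For a functor $q\colon T\to J$ between categories, $j\backslash q$ denotes the category of pairs $(v,t)$ with $v\colon j\to qt$. The first three facts are from [Q, §1].

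**(N)** A natural transformation induces a homotopy. Hence a functor with an adjoint is a weak equivalence, and a category with a terminal object is contractible.

**(A)** If all the categories $j\backslash q$ are contractible, or all the categories $q/j$ are contractible, then $q$ is a weak equivalence.

**(B)** If $v^*\colon j'\backslash q\to j\backslash q$ is a weak equivalence for every $v\colon j\to j'$, then for every $j$ the square with rows $j\backslash q\to T$ and $j\backslash J\to J$ is homotopy cartesian.

**(S)** For a simplicial set $X$, let $\Delta/X$ be its category of simplices. It has an arrow $\sigma\colon x\sigma\to x$ for each $x\in X_n$ and each $\sigma\colon[m]\to[n]$. The *last-vertex map* $N(\Delta/X)\to X$ sends a chain $x^0\to\dots\to x^r=x$ to $x\lambda$, where $\lambda(k)\in[n]$ is the image of the last vertex of $x^k$. This map is a weak equivalence ([I, VI.3.3]; see also [K, Tag 02QS]).

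**(H)** A commutative square in which two parallel sides are weak equivalences is homotopy cartesian. Homotopy cartesian squares satisfy the usual pasting and cancellation law. Finally, suppose a map of squares is a weak equivalence at the three corners other than the initial one. Then any two of the following imply the third: the source square is homotopy cartesian; the target square is homotopy cartesian; the map of initial corners is a weak equivalence.

## 4. Replacing the source by a category

For a bicategory $\mathcal A$, put $S\mathcal A=\Delta/N\mathcal A$. Define a lax functor $\ell=\ell_{\mathcal A}\colon S\mathcal A\to\mathcal A$ by
$$\ell(x)=x_n,\qquad \ell(\sigma\colon x\sigma\to x)=x_{\sigma m,\,n},$$
for $x\colon[n]\to\mathcal A$ and $\sigma\colon[m]\to[n]$. Its constraints are those of $x$:
$$1\Rightarrow x_{n,n},\qquad x_{\sigma m,\,n}\;x_{\sigma\tau k,\,\sigma m}\Rightarrow x_{\sigma\tau k,\,n}\quad\text{for }\tau\colon[k]\to[m].$$

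On a chain as in (S), these data are exactly those of the lax functor $x\lambda$. So $\ell$ satisfies (1), and $N\ell$ is the last-vertex map. Thus **$\ell$ is a weak equivalence.** A lax functor $F\colon\mathcal A\to\mathcal B$ induces an ordinary functor $SF\colon x\mapsto Fx$, and
$$F\ell_{\mathcal A}=\ell_{\mathcal B}\,SF.\tag{4}$$

Let $L\colon I\to\mathcal B$ be a lax functor from a category. A *cocone* on $L$ with vertex $b$ is a section of the functor $P\colon L/b\to I$. Explicitly, it consists of 1-cells $f_i\colon Li\to b$ and 2-cells $\beta_u\colon f_i\Rightarrow f_{i'}\,Lu$, for $u\colon i\to i'$, such that
$$\beta_{u'u}=(f_{i''}\mu)\cdot(\beta_{u'}\,Lu)\cdot\beta_u,\qquad\beta_{1_i}=f_i\eta.\tag{5}$$

**Lemma 1.** *For every lax functor $F\colon\mathcal A\to\mathcal B$ and every object $b$, the lax functor $\bar\ell\colon F\ell/b\to F/b$ is a weak equivalence.*

*Proof.* An $m$-simplex of $F/b$ is the same as a pair $(y,s)$, where $y$ is an $m$-simplex of $\mathcal A$ and $s=(f_i,\beta_{i,j})$ is a cocone on $Fy$ with vertex $b$. Indeed, the constraints of a simplex lying over $y$ must be those of $y$. Equations (5) say exactly that these are 2-cells of $F/b$, and the axioms then hold because they hold in $\mathcal A$.

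Define $\phi\colon S(F/b)\to F\ell/b$ by
$$\phi(y,s)=(y,f_m),\qquad\phi(\tau)=(\tau,\beta_{\tau k,\,m})\quad\text{for }\tau\colon[k]\to[m].$$
By (5), this is a functor between ordinary categories. By construction $\bar\ell\phi=\ell_{F/b}$, which is a weak equivalence. So it suffices to show that $\phi$ is a weak equivalence, and we use (A).

Fix an object $(x,f)$ of $F\ell/b$, with $x\colon[n]\to\mathcal A$. Consider the ordinary category $C=Fx/b$ and its object $c=(n,f)$. An object of $\phi/(x,f)$ consists of

- a map $\sigma\colon[m]\to[n]$,
- a cocone $s=(f_i,\beta_{i,j})$ on $Fx\sigma$, and
- a 2-cell $\gamma\colon f_m\Rightarrow f\,Fx_{\sigma m,\,n}$.

The first two items are precisely a functor $[m]\to C$, given on objects by $i\mapsto(\sigma i,f_i)$. The third is an arrow of $C$ from the last object of this functor to $c$. Together they are an $m$-simplex of the slice category $C/c$.

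An arrow $(\sigma',s',\gamma')\to(\sigma,s,\gamma)$ of $\phi/(x,f)$ is a map $\tau\colon[k]\to[m]$ such that $\sigma'=\sigma\tau$, $s'=s\tau$ and
$$\gamma'=(f\mu)\cdot(\gamma\,Fx_{\sigma\tau k,\,\sigma m})\cdot\beta_{\tau k,\,m}.$$
By (2), the right side is the composite of $\beta_{\tau k,m}$ and $\gamma$ in $C$. So the three conditions say that the first simplex of $C/c$ is the restriction of the second along $\tau$. Hence
$$\phi/(x,f)\;\cong\;S(C/c).$$
Since $C/c$ has a terminal object, this category is contractible by (N) and (S). ∎

**Lemma 2.** *For every bicategory $\mathcal B$ and object $b$, the bicategory $\mathcal B/b$ is contractible. Hence, by Lemma 1, so is the category $\ell_{\mathcal B}/b$.*

*Proof.* We first show that a lax functor $L\colon I\to\mathcal C$ from a category to a bicategory is null-homotopic if it has a cocone $(f_i,\beta_u)$, say with vertex $t$.

Define $H\colon I\times[1]\to\mathcal C$ to be $L$ on $I\times\{0\}$ and constant at $t$ on $I\times\{1\}$. Send the *crossing* arrow $(i,0)\to(i',1)$ over $u\colon i\to i'$ to $f_{i'}\,Lu$. For a composable pair over $i\xrightarrow{u}i'\xrightarrow{u'}i''$, take as constraint
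$$f_{i''}\mu\ \text{ if the second arrow crosses},\qquad (f_{i''}\mu)\cdot(\beta_{u'}\,Lu)\ \text{ if the first arrow crosses}.$$

The unit laws follow from (1) and $\beta_{1_i}=f_i\eta$. For associativity, take a composable triple over $i_0\xrightarrow{u}i_1\xrightarrow{v}i_2\xrightarrow{w}i_3$ containing a crossing arrow, and consider
$$f_{i_1}Lu\ \overset{\beta_v}{\Longrightarrow}\ f_{i_2}Lv\,Lu\ \overset{\beta_w}{\Longrightarrow}\ f_{i_3}Lw\,Lv\,Lu\ \Longrightarrow\ f_{i_3}L(wvu),$$
where the last step applies $\mu$ twice. By (1), (5) and interchange, both sides of the associativity law equal the composite of this chain starting at its first, second or third term, according as $u$, $v$ or $w$ crosses. So $H$ is a lax functor, and $NH\colon NI\times\Delta^1\to N\mathcal C$ is a null-homotopy.

Now let $\mathcal C=\mathcal B/b$ and $t=(b,1_b)$. For $c=(a,f)$, the hom-category $\mathcal C(c,t)$ is isomorphic to the coslice $f\backslash\mathcal B(a,b)$, so it has an initial object $e_c$. Every lax functor $L\colon I\to\mathcal C$ therefore has a cocone with $f_i=e_{Li}$: initiality supplies the 2-cells $\beta_u$ and forces (5). In particular the weak equivalence $\ell_{\mathcal C}$ is null-homotopic, so $\mathcal C$ is contractible. ∎

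## 5. A twisted comma category

Let $\mathcal B^{\mathrm{op}}$ be $\mathcal B$ with its 1-cells reversed and its 2-cells unchanged. Let $L\colon I\to\mathcal B$ and $R\colon J\to\mathcal B^{\mathrm{op}}$ be lax functors from categories. In terms of $\mathcal B$, an arrow $v\colon j\to j'$ gives $Rv\colon Rj'\to Rj$, and the composition constraint is $\mu\colon Rv\,Rv'\Rightarrow R(v'v)$.

Define a category $T=T(L,R)$ as follows. Its objects are triples $(i,f,j)$ with $f\colon Li\to Rj$ in $\mathcal B$. An arrow $(i,f,j)\to(i',f',j')$ is a triple
$$(u,\beta,v),\qquad u\colon i\to i',\quad v\colon j\to j',\quad\beta\colon f\Rightarrow (Rv\,f')\,Lu.$$
Identities are $(1_i,\eta f\eta,1_j)$, and composition is
$$(u',\beta',v')(u,\beta,v)=\bigl(u'u,\ (\mu f''\mu)\cdot(Rv\,\beta'\,Lu)\cdot\beta,\ v'v\bigr).$$
After interchange, the category axioms follow from the laws (1) for $R$ on the left and for $L$ on the right. Let $p\colon T\to I$ and $q\colon T\to J$ be the projections.

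For $j\in J$, define $\iota_j\colon L/Rj\to T$ by
$$\iota_j(i,f)=(i,f,j),\qquad\iota_j(u,\beta)=(u,\eta\beta,1_j),$$
where $\eta\beta\colon f\Rightarrow R1_j\,f'\,Lu$ is the horizontal composite. The unit laws for $R$ give
$$(u',\beta',v)\;\iota_j(u,\beta)=\bigl(u'u,\ (Rv\,f''\mu)\cdot(\beta'\,Lu)\cdot\beta,\ v\bigr),\tag{6}$$
$$\iota_{j'}(u',\beta')\;(u,\beta,v)=\bigl(u'u,\ (Rv\,f''\mu)\cdot(Rv\,\beta'\,Lu)\cdot\beta,\ v\bigr).\tag{7}$$
The map $\iota_j$ preserves identities by definition, and it preserves composition by (6) and interchange. It lifts to a functor
$$\kappa_j\colon L/Rj\to j\backslash q,\qquad c\mapsto(1_j,\iota_jc).$$

**Lemma 3.**

*(a) Each $\kappa_j$ is a weak equivalence.*

*(b) Let $v\colon j\to j'$. If $(Rv)_*\colon L/Rj'\to L/Rj$ is a weak equivalence, then so is $v^*\colon j'\backslash q\to j\backslash q$.*

*(c) If $R/b$, formed in $\mathcal B^{\mathrm{op}}$, is contractible for every $b$, then $p$ is a weak equivalence.*

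*Proof.* (a) An arrow $\kappa_j(i,f)\to(v,(i',f',j'))$ in $j\backslash q$ is a triple $(u,\beta,v)$ with $v$ prescribed and $\beta\colon f\Rightarrow(Rv\,f')\,Lu$. This is the same as an arrow $(u,\beta)\colon(i,f)\to(i',Rv\,f')$ in $L/Rj$. Comparing (6) with (2) shows that this bijection is natural in $(i,f)$. Hence $\kappa_j$ has a right adjoint, and (N) applies.

(b) The arrows
$$(1_i,\ Rv\,f\,\eta,\ v)\colon\ (i,Rv\,f,j)\longrightarrow(i,f,j')$$
form a natural transformation $\kappa_j\,(Rv)_*\Rightarrow v^*\kappa_{j'}$. Indeed, by (6), (7) and the unit laws for $L$, both composites in the naturality square of $(u,\beta)$ equal $(u,Rv\,\beta,v)$. Now apply (N) and part (a).

(c) The definition of $T$ is symmetric: $T(L,R)$ is $T(R,L)$ formed in $\mathcal B^{\mathrm{op}}$, with $p$ and $q$ exchanged. So part (a) gives a weak equivalence $R/Li\to i\backslash p$ for every $i$. Now apply (A). ∎

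## 6. Proof of the theorem

**(i) ⇒ (ii).** Put
$$L=F\ell_{\mathcal A},\qquad L'=\ell_{\mathcal B},\qquad J=S(\mathcal B^{\mathrm{op}}),\qquad R=\ell_{\mathcal B^{\mathrm{op}}}.$$
Let $T=T(L,R)$ and $T'=T(L',R)$, with projections $p,q$ and $p',q'$. By (4), applying $SF$ to the first coordinate defines a functor $T\to T'$.

Given $b$, let $j\in J$ be the constant 0-simplex at $b$, so that $Rj=b$. The following diagram commutes strictly:
$$\begin{array}{ccccccccc}
L/b&\xrightarrow{\ \kappa_j\ }&j\backslash q&\longrightarrow&T&\xrightarrow{\ p\ }&S\mathcal A&\xrightarrow{\ \ell\ }&\mathcal A\\
{\scriptstyle\overline{SF}}\big\downarrow&&\big\downarrow&\mathrm{I}&\big\downarrow&&\big\downarrow{\scriptstyle SF}&&\big\downarrow{\scriptstyle F}\\
L'/b&\xrightarrow{\ \kappa_j\ }&j\backslash q'&\longrightarrow&T'&\xrightarrow{\ p'\ }&S\mathcal B&\xrightarrow{\ \ell\ }&\mathcal B\\
&&\big\downarrow&\mathrm{II}&\big\downarrow{\scriptstyle q'}&&&&\\
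&&j\backslash J&\longrightarrow&J&&&&
\end{array}$$

All the labelled horizontal arrows are weak equivalences. For $\ell$ this is (S), and for $\kappa_j$ it is Lemma 3(a). For $p$ and $p'$ it is Lemma 3(c), whose hypothesis is Lemma 2 for $\mathcal B^{\mathrm{op}}$.

Let $g\colon b_0\to b_1$ be any 1-cell of $\mathcal B$. The functor $g_*\colon L/b_0\to L/b_1$ is a weak equivalence by (i), Lemma 1 and the identity $\bar\ell g_*=g_*\bar\ell$. The functor $g_*\colon L'/b_0\to L'/b_1$ is a weak equivalence by Lemma 2. By Lemma 3(b), fact (B) therefore applies to both $q$ and $q'$.

So square II and the vertical composite of I and II are homotopy cartesian. By (H), square I is homotopy cartesian, and hence so is the whole rectangle formed by the first two rows.

These rows have composites $\ell P=P\bar\ell$. By (3) and (4), the same rectangle thus factors as
$$\begin{array}{ccccc}
L/b&\xrightarrow{\ \bar\ell\ }&F/b&\xrightarrow{\ P\ }&\mathcal A\\
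{\scriptstyle\overline{SF}}\big\downarrow&&\big\downarrow{\scriptstyle\bar F}&&\big\downarrow{\scriptstyle F}\\
L'/b&\xrightarrow{\ \bar\ell\ }&\mathcal B/b&\xrightarrow{\ P\ }&\mathcal B.
\end{array}$$
Both maps $\bar\ell$ are weak equivalences by Lemma 1. By (H), the right square, which is $Q_b$, is homotopy cartesian.

**(ii) ⇒ (i).** By (3), a 1-cell $g\colon b\to b'$ induces a map of squares $Q_b\to Q_{b'}$. It is the identity on $\mathcal A$ and $\mathcal B$, and $\mathcal B/b\to\mathcal B/b'$ is a weak equivalence by Lemma 2. Both squares are homotopy cartesian, so $g_*\colon F/b\to F/b'$ is a weak equivalence by (H).

**The fibre sequence.** The corner $\mathcal B/b$ of $Q_b$ is contractible, and its vertex $(b,1_b)$ lies over $b$. So (ii) identifies $\mathrm B(F/b)$ with the homotopy fibre of $\mathrm BF$ over $b$, compatibly with the maps to $\mathrm B\mathcal A$. The long exact sequence follows. ∎

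*Remark on base points.* A general vertex of $N\mathcal B$ is a monad $M$ on an object $b$. Regarded as a module over itself, $M$ is an edge joining this vertex to the constant vertex $b$. When $Fa=b$ and $F$ does not preserve identities strictly, the image of the vertex $a$ is identified with $b$ along this edge.

**Corollary** (Theorem A for lax functors [CCH, Theorem 5.6]). *If every $F/b$ is contractible, then $F$ is a weak equivalence.*

*Proof.* Condition (i) holds, so the homotopy fibre of $\mathrm BF$ over each object $b$ is contractible. By the remark, every component of $\mathrm B\mathcal B$ contains such a vertex. ∎
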